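\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\u}{{\mathbf u}}
\newcommand{\w}{{\mathbf v}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\X}{{\mathcal X}}

\title[Convergence to the minimal wave with a general flux]{Spreading and convergence to the minimal wave for a Fisher-type equation with a general flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\u_t=(a(\u,\u_x))_x+f(\u)$ on the line, with a monostable reaction. The flux is only assumed to be continuous, and odd and nondecreasing in the gradient. It may saturate, vanish on whole ranges of levels, or blow up at a finite slope.

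We give a notion of solution for which the Cauchy problem is well posed, obeys a comparison principle and is the limit of its viscosity approximations. Traveling waves exist exactly at the speeds $\sigma\ge\sigma_s$, where $\sigma_s$ is the singular minimal speed of Arias and Campos, and they are unique up to translations.

Every compactly supported solution that invades the line does so at speed $\sigma_s$. When $\sigma_s$ is finite, the solution converges in shape to the minimal wave, even if this wave is discontinuous. For the relativistic heat flux our solutions are the entropy solutions, so this answers questions raised by Calvo, Campos and Oliver-Bonafoux.
\end{abstract}

\maketitle

\section{Introduction}

For the equation $\u_t=d\u_{xx}+k\u(1-\u)$ of Fisher \cite{F} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}, the number $2\sqrt{dk}$ plays three roles. It is the least speed of a traveling wave (TW). It is the speed at which compactly supported solutions spread \cite{AW}. Finally, the TW with that speed is the shape these solutions eventually take \cite{U,B}.

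We prove the corresponding three statements for
\begin{equation}\label{rd}
\u_t=(a(\u,\u_x))_x+f(\u),\qquad t>0,\ x\in\RR .
\end{equation}
Throughout, $f\in C^1[0,1]$, $f(0)=f(1)=0$ and $f>0$ in $(0,1)$. By a \emph{flux} we mean a map that satisfies
\begin{itemize}
\item[$(H)$] $a:[0,1]\times\RR\to[-\infty,\infty]$ is continuous, and $a(u,\cdot)$ is odd and nondecreasing for each $u$.
\end{itemize}
We write $a_+(u)=\lim_{s\to\infty}a(u,s)$, $\lambda=\max|\dot f|$ and $K=\sup f(u)/u$. A dot denotes the derivative with respect to the level $u$.

The TWs of \eqref{rd} were studied by Arias and Campos \cite{AC}, following work on particular saturating fluxes \cite{CGSS,CCCSS}. All their fluxes satisfy $(H)$, once they are extended by $\pm\infty$ outside their strip of definition. For regular fluxes ($C^1$, with $\partial_sa>0$) they find a threshold $\sigma_r$ for the speeds of classic TWs. Under the further hypothesis
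\begin{itemize}
\item[$(H_c)$] $a_+:[0,1]\to[0,\infty]$ is continuous,
\end{itemize}
they define a second threshold $\sigma_s\le\sigma_r$ and identify it as the limit of the minimal speeds of the viscosity approximations. For $\sigma\in[\sigma_s,\sigma_r]$ they obtain a flux-saturated profile, provided that $a$ grows at most linearly and the profile has finitely many singular points. They also exhibit saturated fronts slower than $\sigma_s$. They leave open whether the jump condition of Bertsch and Dal Passo \cite{BP} excludes these fronts and gives uniqueness. They also leave open the value of the speed of propagation, since neither a theory of the Cauchy problem nor a comparison principle was available.

The closest result on propagation is due to Calvo, Campos and Oliver-Bonafoux \cite{CCO}. They consider the entropy solutions of \cite{ACM} for the relativistic heat flux
\begin{equation}\label{rel}
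a(u,s)=\frac{\nu us}{\sqrt{u^2+\nu^2s^2/c^2}},
\end{equation}
and show that the spreading speed is the minimal TW speed when $k(u)=f(u)/u$ is $C^1$, $\dot k<0$ and $u\dot k$ is decreasing. Their proof rests on the preservation of log-concavity. They point out that it does not cover more general reactions or the flux-limited porous media equations of \cite{CCCSS}, and they ask whether solutions converge to the minimal profile. Such convergence is known for linear diffusion \cite{U,B,P}, and for slow doubly nonlinear diffusion with $p\ge2$ and $\dot f(1)<0$; see \cite{DGQ} and the references there.

In this paper we assume only $(H)$. Section \ref{S2} defines $\sigma_s\in[0,\infty]$ for every flux and gives a sharp rate for its viscosity approximation. Section \ref{S3} shows that the Cauchy problem is well posed. In Section \ref{S4} we prove that a TW exists if and only if $\sigma\ge\sigma_s$, and that it is unique.

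Our main results are Theorems \ref{speed} and \ref{shape}. The first says that $\sigma_s$ is the speed of propagation. The second says that, when $\sigma_s<\infty$, every compactly supported solution that invades the line converges to a pair of minimal TWs. If moreover $\dot f(0)>0$ and $a\not\equiv0$, every nonzero solution with compactly supported datum invades.

Section \ref{S7} settles the question of \cite{AC} on the Bertsch--Dal Passo condition, and identifies our solutions with the entropy solutions for \eqref{rel}. The facts we need about smooth fluxes are collected in Appendix \ref{App}.

\medskip
\noindent{\bf Some remarks on the method and its scope.}
We define solutions by asking a primitive of $\u$ to be a viscosity solution \cite{CIL}. This device is familiar for scalar conservation laws \cite{KR}. A different $L^1$ theory for one-dimensional equations, based on semigroups, is developed in \cite{BT}. Compactly supported subsolutions go back to \cite{AW}, and comparison of steepness by counting crossings to \cite{KPP}. We borrow from \cite{DGM,P} the systematic use of steepness and of orbits of the TW equation.

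The convergence proofs in the semilinear theory use compactness of derivatives and the strong maximum principle, and both fail for \eqref{rd}. We replace them by a bound, uniform in the viscosity, on the \emph{measure} of the set of translates of a faster wave that cross the solution in the wrong direction (Lemma \ref{finite}).

We locate the front only up to $o(t)$. For the special fluxes of \cite{B,DGQ} much more is known, and the correction depends on the flux. Our arguments are one-dimensional.

\section{The extended first order equation}\label{S2}

We write $a_n\to a$ when $\arctan a_n\to\arctan a$ locally uniformly. A flux is called \emph{smooth} if $a=b+\varepsilon s$, where $\varepsilon>0$ and $b$ is odd and nondecreasing in $s$ and bounded on $\RR^2$ together with all its derivatives. Every flux is a limit of smooth ones (Lemma \ref{approx}).

The profile of a classic TW $\phi(x+\sigma t)$ solves
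\begin{equation}\label{ode}
(a(\phi,\phi'))'=\sigma\phi'-f(\phi).
\end{equation}
As functions of the level $u=\phi$, the quantities $V=a(\phi,\phi')$ and $h=1/\phi'$ satisfy $\dot V=\sigma-fh$. We keep both as unknowns and allow vertical slopes. Let $\Gamma_u$ be the set of $(h,V)\in[0,\infty)^2$ such that
\[
V=a(u,1/h)\ \text{ if }h>0,\qquad V\ge a_+(u)\ \text{ if }h=0 .
\]
For $h,V\ge0$, membership in $\Gamma_u$ is equivalent to
\begin{equation}\label{minty}
(sh-1)\big(\arctan V-\arctan a(u,s)\big)\le0\quad\text{for all rational }s>0 .
\end{equation}
Moreover,
\begin{equation}\label{mono}
(h_1,V_1),(h_2,V_2)\in\Gamma_u,\quad V_1>V_2\quad\Longrightarrow\quad h_1\le h_2 .
\end{equation}
Given $\sigma\in\RR$, $\theta\in(0,1]$ and $c\ge0$, we look for an absolutely continuous $V$ on $[0,\theta]$ with
\begin{equation}\label{P}
\dot V=\sigma-fh,\quad (h(u),V(u))\in\Gamma_u\ \text{ a.e.},\qquad V(\theta)=c .
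\end{equation}

\begin{proposition}\label{first}
Problem \eqref{P} has a unique solution $V[\sigma,\theta,c]$. Moreover:
\begin{enumerate}
\item If $V_1,V_2$ solve the equation in \eqref{P} on $[0,\theta]$ with speeds $\sigma_1\ge\sigma_2$, and $V_1(\theta)\le V_2(\theta)$, then $V_1\le V_2$.
\item If $(a_n,\sigma_n,\theta_n,c_n)\to(a,\sigma,\theta,c)$, then $V_n\to V$ uniformly, each function being extended to $[0,1]$ by its final value. Also $\int_{u_1}^{u_2}h_n\to\int_{u_1}^{u_2}h$ for $0<u_1<u_2<\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For absolutely continuous functions on $[0,\theta]$ we have
\begin{equation}\label{barrier}
V(\theta)\le W(\theta),\quad \dot V\ge\dot W\text{ a.e. on }\{V>W\}\quad\Longrightarrow\quad V\le W .
\end{equation}
Together with \eqref{mono}, this gives (1) and uniqueness.

Suppose that $V_n$ are solutions with data as in (2). For each $\kappa>0$ there is $s_\kappa>0$ such that, for large $n$,
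\begin{equation}\label{sk}
a_n(\cdot,s_\kappa)<\kappa,\qquad\text{and hence}\qquad h_n\le1/s_\kappa\ \text{ a.e. on }\{V_n\ge\kappa\}.
\end{equation}
So the functions $\max(V_n,\kappa)$ are uniformly Lipschitz for each $\kappa$, and a subsequence of $V_n$ converges uniformly to some $V\ge0$. On $[0,\theta]$ the function $V-\sigma u$ is nonincreasing. Also $V$ maps null sets to null sets, because it is locally Lipschitz on $\{V>0\}$. By the Banach--Zarecki theorem, $V$ is absolutely continuous.

Put $h=(\sigma-\dot V)/f$. Integration by parts shows that $h_n\to h$ weakly as nonnegative measures on $(0,\theta)$. The second factor in \eqref{minty} converges uniformly, so \eqref{minty} passes to the limit and $V$ solves \eqref{P}. This proves (2).

It therefore suffices to prove existence when $a$ is smooth and $c>0$. Then $h$ is a smooth function of $(u,V)$ for $V>0$, with $h\ge\varepsilon/V$, and we solve the equation backwards from $\theta$. The solution stays bounded by \eqref{sk}, so $fh$ is integrable. If $V(u_0^+)=0$, then $V\le|\sigma|(u-u_0)$ and $h$ is not integrable at $u_0$. This forces $u_0=0$, so the solution is defined on $[0,\theta]$.
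\end{proof}

Write $V_\sigma=V[\sigma,1,0]$, let $h_\sigma$ be the corresponding $h$, and define
\[
\sigma_s=\sigma_s(a)=\inf\{\sigma\ge0:\ V_\sigma(0)=0\}\in[0,\infty].
\]
By Proposition \ref{first}, for $\sigma\ge0$ we have $V_\sigma(0)=0$ if and only if $\sigma\ge\sigma_s$. The function $\mathcal V_\sigma$ of \cite{AC} solves \eqref{P}, so $\sigma_s$ is the speed introduced there.

\begin{theorem}\label{visc}
Let $a,\tilde a$ be fluxes with $\tilde a\le a+\varepsilon s$ for $s\ge0$. Then $\sigma_s(\tilde a)\le\sigma_s(a)+2\sqrt{K\varepsilon}$. In particular,
\[
\sigma_s(a)\le\sigma_s(a+\varepsilon s)\le\sigma_s(a)+2\sqrt{K\varepsilon}.
\]
\end{theorem}

\begin{proof}
We may assume that $\varepsilon>0$ and $\sigma=\sigma_s(a)<\infty$. Put $\kappa=\sqrt{K\varepsilon}$ and $W=V_\sigma+\kappa u$. Let $(\tilde h,\tilde V)$ solve \eqref{P} for $\tilde a$, with speed $\sigma+2\kappa$ and $\tilde V(1)=0$.

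Where $\tilde V>W$ and $\tilde h>0$, we have $a(u,1/\tilde h)>V_\sigma$ or $\varepsilon/\tilde h>\kappa u$. In the first case $\tilde h\le h_\sigma$, and in the second $f\tilde h\le\kappa$. Thus $f\tilde h\le fh_\sigma+\kappa$ a.e. on $\{\tilde V>W\}$. By \eqref{barrier}, $\tilde V\le W$, so $\tilde V(0)=0$.
\end{proof}

\begin{remark}
The upper bound is attained for $a\equiv0$ and $f=u(1-u)$. If $\sigma_s=0$, then $V_0\equiv0$ and $h_0\equiv0$, so $a\equiv0$.

If $a(u,s)\le Ms$ for $0\le s\le s_0$, then $\sigma_s<\infty$. Indeed, $fh_\sigma\le\max(KM,\max f/s_0)$ on $\{V_\sigma>u\}$, and \eqref{barrier} applies with $W=u$ for large $\sigma$. This covers \eqref{rel} and all the regular and ultra degenerate fluxes of \cite{AC}.
\end{remark}

When $(\theta,c)\ne(1,0)$, put $G(u)=-\int_u^\theta h$ for $0<u\le\theta$. If $a_n\to a$ and $\sigma,\theta,c$ are fixed, then $G_n\to G$ on $(0,\theta]$. This follows from Proposition \ref{first}, using near $\theta$ either $f(\theta)>0$ or \eqref{sk}. If $V(0)>0$, then \eqref{sk} also shows that $G_n(0^+)$ is bounded.

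For a smooth flux, the last paragraph of the proof of Proposition \ref{first} shows that $V>0$ in $(0,\theta)$, and that $G(0^+)=-\infty$ exactly when $V(0)=0$. The inverse of $G$ is then an increasing classic solution of \eqref{ode} on $(G(0^+),0]$. We call it the \emph{arc} $\psi[\sigma,\theta,c]$.

\begin{lemma}\label{arcs}
Let $a_n\to a$ be the smooth fluxes of Lemma \ref{approx}. The following holds for large $n$.
\begin{enumerate}
\item Let $\sigma>\sigma_s$ and $c=(\sigma-\sigma_s)/2$. The arcs $\bar\psi_n=\psi_n[\sigma,1,c]$ are defined on $(-\infty,0]$ and tend to $0$ at $-\infty$ uniformly in $n$. If $\dot f(0)>0$, their integrals are bounded.
\item Let $\sigma>0$ and $\theta<1$. The arc $\psi_n[\sigma,\theta,0]$ extends to a solution $\beta_n$ of \eqref{ode} that decreases from $\theta$ to $0$ on an interval $[0,r_n]$, with $r_n$ bounded. If $\sigma>\sigma_s$, then $\beta_n$ is defined on $(-\infty,r_n]$. If $\sigma<\sigma_s$ and $\theta$ is close to $1$, then $\beta_n$ also vanishes at a point $G_n(0^+)$ that stays bounded.
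\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma_n=\sigma_s(a_n)$. Theorem \ref{visc} gives $\limsup\sigma_n\le\sigma_s$.

(1) Eventually $\sigma\ge\sigma_n+c$. Then \eqref{mono} and \eqref{barrier} give $V_n\le V_n[\sigma_n,1,0]+cu$, so $V_n(0)=0$. The decay is uniform because $G_n\to G$. The integral of $\bar\psi_n$ equals $\int_0^1uh_n$. It is bounded because $h_n$ is bounded near $1$, $\int_0^1 fh_n=\sigma-c$, and $u\le Cf(u)$ away from $1$.

(2) The decreasing part is $\xi\mapsto\psi_n[-\sigma,\theta,0](-\xi)$. Its length is bounded because $V[-\sigma,\theta,0](0)\ge\sigma\theta$. If $\sigma>\sigma_s$, then $V_n[\sigma,\theta,0]\le V_n[\sigma,1,0]$, and the latter vanishes at $0$. If $\sigma<\sigma_s$, then $V[\sigma,\theta,0](0)\to V_\sigma(0)>0$ as $\theta\to1$.
\end{proof}

\section{The Cauchy problem}\label{S3}

Let $0\le\u_0\le1$ with $f(\u_0)\in L^1(\RR)$. Consider a function $0\le\u\le1$ with $\u(0)=\u_0$ and $\u-\u_0\in C([0,\infty);L^1(\RR))$, and put
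\[
\U(t,x)=\int_0^x\u_0+\int_{-\infty}^x(\u(t)-\u_0),\qquad F(t,x)=\int_{-\infty}^xf(\u(t)).
\]
We call $\u$ a \emph{solution} of \eqref{rd} if $\U$ is a viscosity solution of
\begin{equation}\label{pot}
\U_t=a(\U_x,\U_{xx})+F .
\end{equation}
This means that $\varphi_t\le a(\varphi_x,\varphi_{xx})+F$ at every local maximum of $\U-\varphi$ with $t>0$ and $\varphi\in C^2$, and that the opposite inequality holds at local minima. At such points $\varphi_x\in[0,1]$. Since $(H)$ makes $a$ continuous, the definition is stable when $a_n\to a$ and $\U_n,F_n$ converge locally uniformly.

A \emph{smooth datum} is a $C^\infty$ function $w:\RR\to[0,1]$ that equals $0$ or $1$ near each end of $\RR$. Let $\X$ be the set of $\u_0$ that can be approximated in the $L^1$ norm by smooth data $w$ with $a(w,w')$ finite. If $a$ is finite, $\X$ contains the Heaviside function and every integrable function with values in $[0,1]$. Otherwise, membership in $\X$ expresses the gradient constraint built into $a$.

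\begin{theorem}\label{cauchy}
Assume $(H)$.
\begin{enumerate}
\item Any two solutions satisfy $\|(\u-\hat\u)_+(t)\|_1\le e^{2\lambda t}\|(\u_0-\hat\u_0)_+\|_1$.
\item Each $\u_0\in\X$ is the datum of a unique solution $\u$.
\item Let $\u_0\in\X$, let $a_n\to a$ be smooth fluxes, and let $w_n$ be smooth data with $\|w_n-\u_0\|_1\to0$. Then the classic solutions $\u^n$ satisfy $\|\u^n(t)-\u(t)\|_1\to0$ locally uniformly in $t$. The solutions for $a+\varepsilon s$ with datum $\u_0$ converge to $\u$ in the same sense.
\end{enumerate}
\end{theorem}

We write $z^n=a_n(\u^n,\u^n_x)$ and begin with a bound on this quantity.

\begin{lemma}\label{flux}
Let $a_n\to a$ be smooth, and let $\u^n$ have a smooth datum $w$ with $|a_n(w,w')|<c$. Then $|z^n|\le C$, where $C$ depends only on $c$, $f$ and the sequence $a_n$.
\end{lemma}

\begin{proof}
The arc $\psi_n=\psi_n[0,1,c]$ is a stationary solution that goes from $0$ to $1$, and $c\le V_n\le C$. The function $G_n(w(x))-x$ is decreasing, because $h_n(w)w'<1$. So $w-\psi_n(\cdot-y)$ has no upward crossing, in the sense of Lemma \ref{cross}, for any $y$. By that lemma, neither has $\u^n(t)-\psi_n(\cdot-y)$.

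Given a point where $0<\u^n<1$, choose $y$ so that the two graphs meet there. Then $\u^n_x\le\psi_n'$ at that point, so $z^n\le C$. The lower bound follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
\emph{Comparison.} Let $N(t)=\|(\u-\hat\u)_+(t)\|_1$ and assume $N(0)<\infty$, so that $N$ is continuous. Fix $T>0$, put $\bar N=\max_{[0,T]}N$ and take $\gamma>2\lambda\bar N$. For $x_1\le\dots\le x_{2k}$, let $E=\bigcup_j(x_{2j-1},x_{2j})$ and
\[
S(t,x_1,\dots,x_{2k})=\sum_i(-1)^i(\U-\hat\U)(t,x_i)=\int_E(\u-\hat\u)(t).
\]
The supremum of $S$ over $k$ and the points $x_i$ is $N(t)$. We claim that $S\le N(0)+\gamma t$ for $t\le T$.

If not, let $k$ be the least integer for which $M=\sup(S-\gamma t)>N(0)$. For $\delta,\epsilon>0$, maximize
\begin{multline*}
\sum_i(-1)^i\big[\U(t_i,x_i)-\hat\U(s_i,y_i)\big]-\gamma t-\epsilon\sum_i\sqrt{1+x_i^2}\\
-\frac1{2\delta}\sum_i\big[(x_i-y_i)^2+(t_i-t)^2+(s_i-t)^2\big]
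\end{multline*}
over $t\in[0,T]$, $t_i,s_i\in[0,T+1]$, $x_1\le\dots\le x_{2k}$ and $y_i\in\RR$. On $[0,T+1]\times\RR$ the functions $\U,\hat\U,F,\hat F$ are uniformly continuous, and $F,\hat F$ are bounded. Also $S\le\bar N$. So the maximum is attained, and at a maximum point $x_i-y_i$, $t_i-t$ and $s_i-t$ are $O(\sqrt\delta)$.

For small $\delta$ and $\epsilon$ it follows that $S-\gamma t\ge(M+N(0))/2$ at this point. This has three consequences. First, $t$ stays away from $0$. Second, the $x_i$ are distinct, since two equal points would cancel and contradict the minimality of $k$. Third, $S>0$, so that $\int_E|\u-\hat\u|(t)\le2\bar N$.

Put $\tau_i=(t_i-t)/\delta$ and $\hat\tau_i=(s_i-t)/\delta$. Maximality in $t$ gives $\gamma\le\sum_i(\tau_i+\hat\tau_i)$. Fix an even $i$ and freeze all the variables except $t_i,x_i,s_i,y_i$. The theorem on sums \cite[Theorem 3.2]{CIL} gives numbers $A\le B$, bounded by $3/\delta$, such that with $p=(x_i-y_i)/\delta$,
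\[
\tau_i-F(t_i,x_i)\le a\big(p+O(\epsilon),A+O(\epsilon)\big),\qquad a(p,B)\le-\hat\tau_i-\hat F(s_i,y_i).
\]
Keep $\delta$ fixed and let $\epsilon\to0$ along a sequence for which $p,A,B$, $\tau_i,\hat\tau_i$ and the values of $F,\hat F$ converge. By $(H)$,
\[
\tau_i+\hat\tau_i\le(-1)^i\big[F(t_i,x_i)-\hat F(s_i,y_i)\big]+o(1).
\]
For odd $i$ the same inequality follows on exchanging the roles of $\U$ and $\hat\U$. Summing, and then letting $\delta\to0$, we get
\[
\gamma\le\int_E\big(f(\u)-f(\hat\u)\big)(t)+o(1)\le2\lambda\bar N+o(1),
\]
a contradiction. The claim gives $\bar N\le N(0)+2\lambda T\bar N$. Iterating this over short time steps proves (1), and hence uniqueness.

\emph{Existence.} First let $\u_0=w$ be a smooth datum with $a(w,w')$ finite, and take $w_n=w$. Lemma \ref{flux} applies for large $n$. So $\u^n_t$ is bounded in $W^{-1,\infty}$, while $\|\u^n_x(t)\|_1\le e^{\lambda t}\|w'\|_1$. Hence $\u^n$ is relatively compact in $C([0,T];L^1_{loc})$.

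Next, let $R$ be so large that $w$ is constant on each component of $\{|x|\ge R\}$. Let $\rho$ be piecewise linear, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge2R$. By \eqref{sk}, $|z^n|\le\kappa+C|\u^n_x|/s_\kappa$. So $I(t)=\int\rho\,|\u^n-w|$ satisfies $I(0)=0$ and
\[
I'\le\lambda I+\frac1R\int_{R<|x|<2R}|z^n|\le\lambda I+2\kappa+\frac{C_T}{s_\kappa R}.
\]
Thus $\u^n-w$ is relatively compact in $C([0,T];L^1(\RR))$. Each $\U^n$ solves \eqref{pot} for $a_n$, so every limit point is a solution. By uniqueness, the whole sequence converges.

For general $\u_0\in\X$ and $w_n$, we approximate $\u_0$ by such data $w$ and use (1) together with the estimate \eqref{contr}, which is uniform in $n$. This gives (2) and the first part of (3).

Finally, $\X$ is the same for $a$ and for $a+\varepsilon s$. Given $\varepsilon_n\to0$, what we have proved provides smooth fluxes $a_n\to a$ and smooth data $w_n\to\u_0$ whose solutions are within $1/n$, on $[0,n]$, of those for $a+\varepsilon_ns$. The last assertion follows.
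\end{proof}

\section{Traveling waves moving at speed $\sigma\ge\sigma_s$}\label{S4}

A TW is a solution of the form $\phi(x+\sigma t)$, where $\phi$ is nondecreasing, $\phi(-\infty)=0$ and $\phi(+\infty)=1$. For $\sigma\ge\sigma_s$ we define
\begin{equation}\label{profile}
G_\sigma(u)=\int_{1/2}^uh_\sigma,\qquad\phi_\sigma(\xi)=\big|\{u\in(0,1):G_\sigma(u)\le\xi\}\big| .
\end{equation}

\begin{theorem}\label{tw}
Assume $(H)$. A TW with speed $\sigma\in\RR$ exists if and only if $\sigma\ge\sigma_s$. Its profile is a translate of $\phi_\sigma$.
\end{theorem}

\begin{proof}
Put $W(\xi)=\int_0^\xi\phi$ and $F(\xi)=\int_{-\infty}^\xi f(\phi)$. Then $\U=W(x+\sigma t)$, and \eqref{pot} says that
\begin{equation}\label{W}
\sigma W'=a(W',W'')+F
\end{equation}
in the viscosity sense.

Let $\sigma\ge\sigma_s$. Take $a_n$ from Lemma \ref{approx} and put $\sigma_n=\sigma+2\sqrt{K/n}$. By Theorem \ref{visc}, $\sigma_n\ge\sigma_s(a_n)$. So \eqref{profile} defines a profile $\phi_n$ that solves \eqref{W} classically for $a_n$ and $\sigma_n$. By Proposition \ref{first}, $\phi_n\to\phi_\sigma$ a.e. Since
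\[
\int_\RR f(\phi_n)=\sigma_n\to\sigma=\int_0^1fh_\sigma=\int_\RR f(\phi_\sigma),
\]
Scheff\'e's lemma gives $F_n\to F$ uniformly. Hence $\phi_\sigma$ is the profile of a TW.

Conversely, let $\phi$ be a profile, and put
\[
G(u)=\inf\{\xi:\phi(\xi)\ge u\},\qquad V(u)=\sigma u-F(G(u)).
\]
If $\phi\equiv u\in(0,1)$ on an interval, then \eqref{W} gives $F=\sigma u$ there, although $F'=f(u)>0$. So $G$ is continuous, and $dV=\sigma\,du-f\,dG$.

Consider a level $u$ at which $G$ has a derivative $h\in[0,\infty]$, and let $\xi=G(u)$. If $h>0$, then $\phi(\xi)=u$ and $\phi'(\xi)=1/h$. So $W$ has a second order expansion at $\xi$, and \eqref{W} gives $V(u)=a(u,1/h)$. If $h=0$, then for every $s$ the parabola with slope $u$ and second derivative $s$ touches $W$ from below at $\xi$. So $V(u)\ge a_+(u)$.

Thus $(\dot G,V)\in\Gamma_u$ a.e., and in particular $V\ge0$. At a level with $h=\infty$ we would have $V(u)=0$ and $\dot V(u)=-\infty$, which is impossible. A continuous monotone function whose derivative is nowhere infinite is locally absolutely continuous. Hence $V$ solves the equation in \eqref{P}, with $V(0)=0$ and $V(1)=\sigma-F(+\infty)$.

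If $V(1)>0$, then $h$ is bounded near $1$, so $\phi=1$ on a half-line. There \eqref{W} gives $\sigma=F(+\infty)$, a contradiction. Therefore $V=V_\sigma$ and $\sigma=F(+\infty)\ge0$. Since $V(0)=0$, we get $\sigma\ge\sigma_s$, and $G-G_\sigma$ is constant.
\end{proof}

\begin{remark}
No finiteness can be expected of the singular set. Take a classic TW for $a_0=s/\sqrt{1+s^2}$, with functions $(h^0,V^0)$. On a short interval $J\Subset(0,1)$, change $h^0$ into a $C^1$ function $h\ge0$ that vanishes exactly on a Cantor set of positive measure, keeping $\int_Jfh$ unchanged. Then $V=\sigma u-\int_0^ufh$ is positive in $(0,1)$, and it solves \eqref{P} for the regular flux $a=V\sqrt{1+h^2}\,a_0(s)$. The resulting profile is continuous, and its derivative has a nonzero Cantor part.
\end{remark}

\begin{remark}
If $\sigma>0$ and $V_\sigma$ vanishes on an interval of levels, then $h_\sigma=\sigma/f$ there, so the profile solves $\sigma\phi'=f(\phi)$. It differs in this respect from the formal profile of \cite[Section 7]{AC}, which jumps across such an interval.
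\end{remark}

\section{The speed of propagation}\label{S5}

In this section and the next, $a\not\equiv0$, so that $\sigma_s>0$. The datum $\u_0\in\X$ is nonzero and has compact support in $(-L,L)$. Pointwise bounds on $\u$ are meant a.e. in $x$. We say that $\u$ \emph{invades} if $\u(t)\to1$ uniformly on compact sets as $t\to\infty$.

\begin{theorem}\label{speed}
Assume $(H)$.
\begin{enumerate}
\item If $\sigma>\sigma_s$, then $\sup_{|x|\ge\sigma t}\u(t,x)\to0$ as $t\to\infty$.
\item If $\u$ invades and $0<\sigma<\sigma_s$, then $\inf_{|x|\le\sigma t}\u(t,x)\to1$ as $t\to\infty$.
\item For each $\eta\in(0,1)$ there is $R$ such that $\u$ invades whenever, at some time, $\u\ge\eta$ on an interval of length $R$.
\item If $\dot f(0)>0$ and $\sigma_s<\infty$, then $\u$ always invades.
\end{enumerate}
\end{theorem}

In particular, the speed of escape defined in the introduction of \cite{AC} equals $\sigma_s$.

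From now on $a_n$ are the fluxes of Lemma \ref{approx}. Unless stated otherwise, $\u^n$ is the classic solution whose datum $w_n$ is a mollification of $\u_0$ supported in $(-L,L)$. By Lemma \ref{reflect}, $\u^n_x>0$ for $x\le-L$ and $\u^n_x<0$ for $x\ge L$, when $t>0$. So $\u(t)$ is monotone on each of these half-lines.

\begin{lemma}\label{plateau}
Let $0<\sigma<\sigma_s$ and $\eta,\theta\in(0,1)$. There are $R,\tau>0$ with the following property. If a solution satisfies $\u(t_0,x)\ge\eta$ for $|x-x_0|\le R$, then $\u(t_0+\tau+t,x)\ge\theta$ for $t\ge0$ and $|x-x_0|\le\sigma t$.
\end{lemma}

\begin{proof}
Increase $\theta$ so that the functions $\beta_n$ of Lemma \ref{arcs} are supported in a fixed interval $[-\ell,\ell]$. Let $w$ be an even smooth datum, nonincreasing in $|x|$, equal to $\eta$ on $[-r,r]$ and to $0$ for $|x|\ge r+2/s_1$, with $|w'|\le s_1$. Here $s_1$ is given by \eqref{sk} with $\kappa=1$. By Theorem \ref{cauchy}, it suffices to find $r$ and $\tau$ such that the classic solutions $\u^n$ with datum $w$ satisfy the conclusion for large $n$.

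These solutions are even and nonincreasing in $|x|$ by Lemma \ref{reflect}. By Lemma \ref{flux}, $|z^n|\le C$ with $C$ independent of $r$. Let $\zeta'=f(\zeta)$ with $\zeta(0)=\eta$, so that $\u^n\le\zeta$. Choose $\tau>0$ with $\zeta(\tau)>\theta$. The function $I(t)=\int_{-r}^r(\zeta-\u^n)$ satisfies $I(0)=0$ and $I'\le\lambda I+2C$. By monotonicity,
\[
\zeta(\tau)-\u^n(\tau,\ell)\le\frac{I(\tau)}{r-\ell}\le\frac{C'}{r-\ell}.
\]
So, for large $r$, $\u^n(\tau)\ge\theta\ge\beta_n$ on $[-\ell,\ell]$. The maximum principle gives $\u^n(\tau+t,x)\ge\beta_n(x+\sigma t)$ wherever the right side is defined. Hence $\u^n(\tau+t,-\sigma t)\ge\theta$, and monotonicity in $|x|$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
Let $\sigma>\sigma_s$, and extend the arc $\bar\psi_n$ of Lemma \ref{arcs} by $1$ on $[0,\infty)$. The maximum principle on the region $x\le-L-\sigma t$, and on its mirror image, gives
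\begin{equation}\label{upper}
\u^n(t,x)\le\bar\psi_n(L+\sigma t-|x|).
\end{equation}
Since $\sigma>\sigma_s$ is arbitrary, (1) follows. Lemma \ref{plateau}, with a slightly larger speed, gives (2). To get (3), apply that lemma first with $\theta=1/2$, and then with $\eta=1/2$ and arbitrary $\theta$.

We turn to (4). Put $M_n(t)=\int\u^n(t)$ and $M(t)=\int\u(t)$, so that $M_n'=\int f(\u^n)$ and $M'=\int f(\u)$. By \eqref{upper} and Lemma \ref{arcs},
\begin{equation}\label{linear}
M(t)\le C(1+t).
\end{equation}
We first show that $M(t)\to\infty$. Multiplying the equation by $\u^n$ gives $\int_0^T\!\!\int z^n\u^n_x\le M_n(T)$. Therefore
\[
\int_0^TD_n(t)\,dt\le2M_n(T),\qquad\text{where }D_n=\int_\RR\big(z^n\u^n_x+f(\u^n)\big).
\]
Since $a\not\equiv0$, there are $J=[u_1,u_2]\subset(0,1)$ with $u_1<u_2$, and $\bar s,\alpha>0$, such that $a_n(\cdot,\bar s)\ge\alpha$ on $J$ for large $n$. Where $\u^n\in J$, the integrand of $D_n$ is at least $\min(\alpha,\min_Jf/\bar s)\,|\u^n_x|$. So $D_n(t)$ has a fixed positive lower bound when $\max\u^n(t)\ge u_2$. At the remaining times, $\dot f(0)>0$ gives $D_n(t)\ge cM_n(t)\ge cM_n(0)$. Hence $M(T)\ge c'T$ for some $c'>0$.

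Suppose that $\u$ does not invade. By (3) and the monotonicity for $|x|\ge L$, the measure of $\{\u(t)\ge1/2\}$ is bounded by some $R'$. Then
\[
M'\ge c\int_{\{\u<1/2\}}\u\ge c(M-R').
\]
As $M(t)\to\infty$, this forces exponential growth, contradicting \eqref{linear}.
\end{proof}

\section{Convergence to the minimal wave}\label{S6}

\begin{theorem}\label{shape}
Assume $(H)$ and $0<\sigma_s<\infty$, and let $\phi=\phi_{\sigma_s}$. Suppose that $\u_0\in\X$ has compact support and that $\u$ invades. Then there are functions $m_\pm(t)$, with $m_\pm(t)/t\to\sigma_s$, such that for every $\delta>0$ and all large $t$,
\[
\phi\big(m_\pm(t)-|x|-\delta\big)-\delta\le\u(t,x)\le\phi\big(m_\pm(t)-|x|+\delta\big)+\delta\qquad\text{for }\pm x\ge0 .
\]
If $\phi$ is continuous, then $\u(t,x)-\phi(m_\pm(t)-|x|)\to0$ uniformly on $\pm x\ge0$.
\end{theorem}

By symmetry it suffices to consider $x\le0$. We work with the inverse functions
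\[
X(t,u)=\inf\{x<-L:\u(t,x)\ge u\},\qquad X_n(t,\cdot)=\big(\u^n(t,\cdot)|_{(-\infty,-L]}\big)^{-1}.
\]
The first is nondecreasing and left continuous in $u$. By Theorem \ref{speed},
\begin{equation}\label{drift}
X(t,u)/t\to-\sigma_s\qquad\text{for each }u\in(0,1).
\end{equation}

Given $\theta\in(0,1)$, choose $t_0>0$ so that $\u(t)\ge(1+\theta)/2$ on $[-L-1,-L]$ for $t\ge t_0$. Let $T\ge t_0$. Convergence in $L^1$ and monotonicity give, for large $n$,
\begin{equation}\label{top}
\u^n(t,-L)>\theta\qquad\text{for }t_0\le t\le T .
\end{equation}
They also give $X_n(T,u)\to X(T,u)$ at every continuity point $u<\theta$ of $X(T,\cdot)$. When we pass to the limit in $n$ below, we do so first at such points and then use left continuity.

We start by showing that $\u$ is asymptotically no steeper than $\phi$.

\begin{lemma}\label{flat}
For $0<u_1<u_2<1$,
\[
\liminf_{T\to\infty}\,[X(T,u_2)-X(T,u_1)]\ge\int_{u_1}^{u_2}h_{\sigma_s}.
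\]
\end{lemma}

\begin{proof}
Fix $0<\sigma<\sigma_s$ and $c>0$. Let $\psi_n=\psi_n[\sigma,1,c]$, with inverse $G_n$. For $y<-L$, consider
\[
d=\u^n-\psi_n(x+\sigma t-y)
\]
on the region where it is defined, which lies in $x<-L$. We have $d\ge0$ on the left boundary, $d\le0$ on the right boundary, and $d\le0$ at $t=0$. By Lemma \ref{cross}, $d(T,\cdot)$ has no upward crossing.

Put $Y_n(u)=X_n(T,u)+\sigma T-G_n(u)$. If $Y_n(u_1)>y>Y_n(u_2)$, the points $x_i=G_n(u_i)-\sigma T+y$ form an upward crossing. Hence $Y_n(u_2)<-L$ implies $Y_n(u_1)\le Y_n(u_2)$.

By \eqref{drift}, $X(T,u_2)+\sigma T-G(u_2)<-L$ for large $T$. Letting $n\to\infty$ for such a $T$, we obtain
\[
X(T,u_2)-X(T,u_1)\ge G(u_2)-G(u_1).
\]
Now let $(\sigma,c)\to(\sigma_s,0)$ and use Proposition \ref{first}.
\end{proof}

For the opposite bound, fix $\sigma>\sigma_s$ and $\theta\in(0,1)$, with $t_0$ as above. Let $\beta_n$ be given by Lemma \ref{arcs}, and let $G_n$ be the inverse of its increasing part. Put
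\begin{gather*}
Y_n(t,u)=X_n(t,u)+\sigma t-G_n(u),\\
B_n(t)=\{y:\ Y_n(t,u_1)<y<Y_n(t,u_2)\text{ for some }0<u_1<u_2<\theta\}.
\end{gather*}
The open set $B_n(t)$ consists of the translations of $\beta_n$ that cross $\u^n(t)$ as if $\u^n(t)$ were the flatter of the two.

\begin{lemma}\label{nested}
If $T>t_0$ and \eqref{top} holds, then $B_n(T)\subset B_n(t_0)$.
\end{lemma}

\begin{proof}
Let $y\in B_n(T)$, with levels $u_1<u_2$. Consider $d=\beta_n(x+\sigma t-y)-\u^n$ on the region
\[
t_0\le t\le T,\qquad x\le\min(-L,\ y-\sigma t+r_n).
\]
On the right boundary either $\beta_n=0$ or $\u^n>\theta$, so $d\le0$ there. The points $x_i=G_n(u_i)-\sigma T+y$ satisfy $X_n(T,u_1)<x_1<x_2<X_n(T,u_2)$. They therefore form an upward crossing at time $T$.

Lemma \ref{cross} gives an upward crossing $x_1'<x_2'$ at time $t_0$. With $\xi_i=x_i'+\sigma t_0-y$ and $u_i'=\u^n(t_0,x_i')$, this reads
\[
\beta_n(\xi_1)<u_1'<u_2'<\beta_n(\xi_2).
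\]
Since $\beta_n$ decreases on $[0,r_n]$, we have $\xi_1<0$. Hence $\xi_1<G_n(u_1')$ and $G_n(u_2')<\xi_2$. That is, $Y_n(t_0,u_1')<y<Y_n(t_0,u_2')$.
\end{proof}

\begin{lemma}\label{finite}
The Lebesgue measure of $B_n(t_0)$ is bounded as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\w^n$ be the classic solution for $a_n$ with datum
\[
\min\{1,\Lambda_n(x+L+1)_+\},
\]
where $\Lambda_n>1$ exceeds the Lipschitz constants of $w_n$ and $\beta_n$. The function $\w^n(t_0,\cdot)$ increases strictly from $0$ to $1$. Let $E_n$ be its inverse. We need three facts.

First, $\w^n\ge\u^n$, so $E_n\le X_n(t_0,\cdot)$.

Second, as in \eqref{upper}, $\w^n(t,x)\le\bar\psi_n(x+L+1+\sigma t)$. So $E_n(\theta)\ge-C$, with $C$ independent of $n$.

Third, by the choice of $\Lambda_n$, neither of the differences
\[
\u^n(t,x)-\w^n(t,x-y),\qquad\beta_n(x+\sigma t)-\w^n(t,x-y)
\]
has an upward crossing at $t=0$, for any $y$. The second is defined for $x\le r_n-\sigma t$ and is nonpositive on this boundary. By Lemma \ref{cross}, neither has an upward crossing at $t_0$. As $y$ is arbitrary, $X_n(t_0,\cdot)-E_n$ and $G_n-E_n$ are nondecreasing on $(0,\theta]$.

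Now $Y_n(t_0,\cdot)$ is, up to a constant, the first of these two functions minus the second. It is $C^1$ on $(0,\theta)$, and it takes each value $y\in B_n(t_0)$ at a point where its derivative is nonnegative. Therefore
\[
|B_n(t_0)|\le\int_0^\theta\big(\partial_uY_n(t_0,u)\big)_+du\le\Big[X_n(t_0,\cdot)-E_n\Big]_{0^+}^{\theta}\le-L+C ,
\]
where the last step uses the first two facts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $B=\bigcup_k\bigcap_{n\ge k}B_n(t_0)$. This set does not depend on $T$, and it has finite measure by Lemma \ref{finite}.

Put $Y(T,u)=X(T,u)+\sigma T-G(u)$, where $G=\lim G_n$, and fix $0<u_1<u_2<\theta$. By Lemma \ref{nested}, every $y$ with $Y(T,u_1)<y<Y(T,u_2)$ belongs to $B$. Hence
\[
Y(T,u_2)-Y(T,u_1)\le\big|B\cap(Y(T,u_1),\infty)\big| .
\]
Since $\sigma>\sigma_s$, \eqref{drift} gives $Y(T,u_1)\to+\infty$. So the right side tends to $0$, and
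\[
\limsup_{T\to\infty}\,[X(T,u_2)-X(T,u_1)]\le G(u_2)-G(u_1).
\]
By Proposition \ref{first}, the last quantity tends to $\int_{u_1}^{u_2}h_{\sigma_s}$ as $(\sigma,\theta)\to(\sigma_s,1)$.

Set $m_-(t)=-X(t,1/2)$. Combining the above with Lemma \ref{flat}, we get
\[
X(t,u)+m_-(t)\to G_{\sigma_s}(u)\qquad\text{for each }u\in(0,1).
\]
The functions are monotone and the limit is continuous, so the convergence is uniform on $[\delta/2,1-\delta/2]$. For a.e. $x<-L$ we have $\u(t,x)=|\{u:X(t,u)\le x\}|$. Comparing this with \eqref{profile} gives the stated inequalities for $x<-L$. On $[-L,0]$, both $\u$ and the translates of $\phi$ tend to $1$.
\end{proof}

\begin{remark}
For $x\le0$ we have only used that $\u$ invades and that $\u_0\in\X$ vanishes on a left half-line. So the conclusion on $x\le0$ also holds for such front-like data, including the Heaviside function when $a$ is finite.
\end{remark}

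\section{Flux-saturated profiles and entropy solutions}\label{S7}

In \cite{AC}, a \emph{flux-saturated profile} is a distributional solution of \eqref{ode}, with $\phi'$ the a.e. derivative, that is $C^1$ outside a finite set $\mathcal S$ and satisfies $\phi'\to+\infty$ at the points of $\mathcal S$. At a jump from $u^-$ to $u^+$, the Rankine--Hugoniot and Bertsch--Dal Passo conditions together read
\begin{equation}\label{jump}
a_+(u)\le a_+(u^-)+\sigma(u-u^-)\quad\text{on }[u^-,u^+],\ \text{ with equality at }u^+ .
\end{equation}

\begin{proposition}\label{bdp}
Assume $(H)$ and $(H_c)$. For every $\sigma\ge\sigma_s$, the profile $\phi_\sigma$ is a distributional solution of \eqref{ode} and satisfies \eqref{jump} at each jump. Conversely, let $\phi$ be a nondecreasing flux-saturated profile from $0$ to $1$ that satisfies \eqref{jump}. Then $\sigma\ge\sigma_s$ and $\phi$ is a translate of $\phi_\sigma$.
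\end{proposition}

\begin{proof}
Wherever $\phi_\sigma$ is differentiable, \eqref{W} gives $a(\phi_\sigma,\phi_\sigma')=\sigma\phi_\sigma-F$. This is the integrated form of \eqref{ode}. Across a jump $h_\sigma=0$, so $V_\sigma$ is affine with slope $\sigma$ and $V_\sigma\ge a_+$. Each of $u^\pm$ is $0$, $1$ or a limit of levels with $h_\sigma>0$. So $V_\sigma(u^\pm)\le a_+(u^\pm)$, and \eqref{jump} follows.

For the converse, integrate \eqref{ode} and use sequences tending to $\pm\infty$ along which $\phi'\to0$. This shows that $f(\phi)\in L^1$ and that \eqref{W} holds classically outside $\mathcal S$. Let $\xi\in\mathcal S$, with one-sided limits $u^-\le u^+$. By $(H_c)$, $a_+(u^\pm)=\sigma u^\pm-F(\xi)$.

No $C^2$ function touches $W$ from above at $\xi$. One that touches it from below has a slope $u\in[u^-,u^+]$, and \eqref{jump} gives $a(u,s)\le a_+(u)\le\sigma u-F(\xi)$ for all $s$. So \eqref{W} holds in the viscosity sense, and Theorem \ref{tw} applies.
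\end{proof}

We finish with entropy solutions. For a nondecreasing Lipschitz function $q$, let $\dot J_q=q$ and $\dot A_q=\dot q\,a_+$. We denote by $\u_x$ the density of the absolutely continuous part of $D_x\u$, and by $D^s_x$ the singular part of a derivative.

\begin{proposition}\label{entropy}
Let the flux $a$ be bounded and Lipschitz, and let $\u_0$ be a smooth datum with compact support. Then $\u\in BV((0,T)\times\RR)$ for every $T$, and $\u$ solves \eqref{rd} in distributions. Moreover, for each $q$ as above,
\begin{equation}\label{ent}
\partial_tJ_q(\u)-\partial_x\big(q(\u)a(\u,\u_x)\big)+\dot q(\u)a(\u,\u_x)\u_x+|D_x^sA_q(\u)|\le q(\u)f(\u).
\end{equation}
\end{proposition}

\begin{proof}
We use the monotonicity argument that is customary in the theory of \cite{ACM}. Take $w_n=\u_0$. The fluxes $a_n$ are uniformly Lipschitz, so \eqref{deriv} bounds $\u^n$ in $BV$. Along a subsequence, $z^n\rightharpoonup z$ weakly$^*$ in $L^\infty$, and $\partial_t\u=\partial_xz+f(\u)$. In particular, $\partial_xz$ is a measure.

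The nonnegative functions $\dot q(\u^n)z^n\u^n_x$ converge in distributions to the measure
\[
\mu_q=\partial_x(q(\u)z)-\partial_tJ_q(\u)+q(\u)f(\u).
\]
By the one-dimensional chain and product rules, applied along lines, the absolutely continuous part of $\mu_q$ is $\dot q(\u)z\u_x$.

Take $q(u)=u$, pass to the limit in $(z^n-a_n(\u^n,s))(\u^n_x-s)\ge0$, and keep the absolutely continuous parts. This gives $(z-a(\u,s))(\u_x-s)\ge0$ a.e. for all rational $s$. Hence $z=a(\u,\u_x)$.

Finally, $z^n\u^n_x\ge a_n(\u^n,s)(|\u^n_x|-s)$ for each $s>0$. By lower semicontinuity of the variation, $\mu_q\ge|D_xA_{q,s}(\u)|-C_s$, where $\dot A_{q,s}=\dot q\,a(\cdot,s)$. Take singular parts and let $s\to\infty$. The singular part of $\mu_q$ is then at least $|D^s_xA_q(\u)|$, which proves \eqref{ent}.
\end{proof}

The flux \eqref{rel} is bounded and Lipschitz. For this flux, and for $BV$ functions, the distributional equation and \eqref{ent}, with $q$ a product of two nonnegative truncations, are the conditions that define an entropy solution \cite[Definition 1.5]{CCO}. Entropy solutions with bounded, nonnegative, integrable data are unique and depend continuously on the datum in $L^1$; see \cite{ACM} and \cite[Theorem 1.6]{CCO}. By density, they coincide with our solutions for all integrable data with values in $[0,1]$. Theorems \ref{speed} and \ref{shape} therefore apply to them, for every monostable $f$.

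\appendix
\section{Smooth fluxes}\label{App}

\begin{lemma}\label{approx}
For every flux $a$ there are smooth fluxes $a_n\to a$ with $a_n\le a+s/n$ for $s\ge0$. If $a$ is Lipschitz, the $a_n$ are uniformly Lipschitz.
\end{lemma}

\begin{proof}
Extend $a$ to $u\in\RR$ by its values at $u=0$ and $u=1$. The function $p_n(u,s)=\min\{n,a(u,\min(s_+,n))\}$ is bounded, uniformly continuous and nondecreasing in $s$. Mollify $(p_n-1/n)_+$ with a sufficiently small radius. The result is at most $p_n$, differs from it by at most $2/n$, and vanishes near $s=0$. Restrict it to $s\ge0$, extend it as an odd function of $s$, and add $s/n$.
\end{proof}

We use the following standard facts for a smooth flux; see \cite[Chapter V]{LSU}. Let $w$ be Lipschitz, with values in $[0,1]$, and equal to $0$ or $1$ near each end. Then \eqref{rd} has a unique classic solution $0\le\u\le1$ with datum $w$. On bounded time intervals $\u_x$ is bounded, and $\u-w$ and $\u_x$ decay exponentially as $|x|\to\infty$. If $w$ is smooth, $\u_{xx}$ is bounded too.

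The difference of two solutions solves a linear uniformly parabolic equation. This gives the weak and strong maximum principles, Hopf's lemma, and
\begin{equation}\label{contr}
\|\u(t)-\hat\u(t)\|_1\le e^{\lambda t}\|w-\hat w\|_1 .
\end{equation}
Applying this to translates, we get for smooth $w$
\begin{equation}\label{deriv}
\|\u_x(t)\|_1\le e^{\lambda t}\|w'\|_1,\qquad\|\u_t(t)\|_1\le e^{\lambda t}\|(a(w,w'))'+f(w)\|_1 .
\end{equation}

\begin{lemma}\label{reflect}
Let $w$ be a smooth datum with $w(x)\le w(2x_0-x)$ for $x\le x_0$, and suppose that equality does not hold identically. Then $\u_x(t,x_0)>0$ for $t>0$.
\end{lemma}

\begin{proof}
Since $a$ is odd, $\u(t,2x_0-x)$ is also a solution. Apply the maximum principle and Hopf's lemma to the difference on $x\le x_0$.
\end{proof}

A function $d$ of one variable has an \emph{upward crossing} if $d(x_1)<0<d(x_2)$ for some $x_1<x_2$. The last lemma is a weak form of Sturm's theorem, and its proof is the usual one \cite{M}.

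\begin{lemma}\label{cross}
Let $Q=\{t_0\le t\le T,\ l(t)\le x\le r(t)\}$, where $l<r$ are continuous or identically infinite. Let $d$ be the difference of two bounded classic solutions in $Q$, both with bounded first derivative in $x$ and one with bounded second derivative. Suppose that $d\ge0$ on $x=l(t)$ and $d\le0$ on $x=r(t)$, whenever these boundaries are finite. If $d(T,\cdot)$ has an upward crossing, then so does $d(t_0,\cdot)$.
\end{lemma}

\begin{proof}
The function $d$ solves a linear parabolic equation with bounded coefficients. By the maximum principle, every component of $\{d<0\}$ and of $\{d>0\}$ meets the parabolic boundary of $Q$. So the points $(T,x_1)$ and $(T,x_2)$ of a crossing are joined to that boundary by a path in $\{d<0\}$ and a path in $\{d>0\}$, respectively.

These paths are disjoint, so their endpoints come in the same order along the parabolic boundary. The first path cannot end on the left side, and the second cannot end on the right side. Hence both end on $t=t_0$, where they form an upward crossing.
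\end{proof}

\end{document}
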